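# Space-time approximation of stochastic power-law fluids in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove convergence rates for a semi-implicit finite element discretization of the three-dimensional stochastic generalized Navier–Stokes equations with $p$-growth and multiplicative noise. The estimates are global in time and reach down to the exponent $p=11/5$. They assume neither regularity of the solution nor smallness of the data. The order in time is $1/2$. The order in space is $1$ for periodic flows with non-degenerate viscosity, and $1/2$ for no-slip flows in arbitrary Lipschitz polyhedra. These rates always hold in probability. For bounded noise they hold in every $L^n(\Omega)$ if $p\ge 12/5$, and for the full-gradient model, degenerate or not, if $11/5\le p\le4$. Linearly growing noise is admissible for $p>3$ and $p>8/3$, respectively.

## 1. Introduction

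This paper concerns the numerical approximation of

$$
\mathrm du=\big[\operatorname{div}S(\mathcal Gu)-(u\cdot\nabla)u-\nabla\pi\big]\mathrm dt+\Phi(u)\,\mathrm dW,\qquad \operatorname{div}u=0,\qquad u(0)=u_0, \tag{1.1}
$$

in $(0,T)\times\mathcal O$, where $S(\xi)=(\kappa+|\xi|)^{p-2}\xi$. The set $\mathcal O$ is either a bounded Lipschitz domain in $\mathbb R^3$, with $u=0$ on $\partial\mathcal O$, or the torus $\mathbb T^3$. We treat two models.

- **(S)** Generalized Newtonian fluids: $\mathcal Gu=\frac12(\nabla u+\nabla u^\top)$, $\kappa>0$ and $p\ge\frac{11}5$.
- **(G)** The full-gradient model of Ladyzhenskaya and Lions: $\mathcal Gu=\nabla u$, $\kappa\ge0$ and $\frac{11}5\le p\le4$.

Both contain the Smagorinsky exponent $p=3$.

### 1.1. The deterministic problem

For $p\ge11/5$ the velocity is an admissible test function, and existence goes back to [La, Li]. Uniqueness is classical for $\kappa>0$ and $p\ge5/2$. It was extended in [BKP] to $p\ge11/5$ for data in $W^{1,p}$.

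Discretization errors are measured through $F(\xi)=(\kappa+|\xi|)^{(p-2)/2}\xi$, following [BL, DER]. Optimal rates with convection were obtained in [BDR] for $p\in(3/2,2]$ on the torus, during the lifespan of a strong solution. In the shear-thickening range there are estimates under regularity hypotheses [JL] and convergence results without rates [BK].

### 1.2. The Newtonian stochastic problem

For the two-dimensional stochastic Navier–Stokes equations, rates in probability were proved in [CP, BD]. Rates in mean square are harder, because the convective term produces a random Gronwall factor. The strong rates in [BM] are logarithmic for general noise. For additive noise they are algebraic, with an order that depends on the viscosity and on the strength of the noise. We refer to [BPW] for a survey.

### 1.3. The non-Newtonian stochastic problem

Martingale solutions of (1.1) were constructed in [TY, Br]. Pathwise uniqueness for $\kappa>0$ was shown in [TY] for $p\ge5/2$, and in [LüZ] for $p\ge11/5$ with additive noise.

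To our knowledge, convergence rates are available only when convection is dropped. Breit, Hofmanová and Loisel [BHL] treated the stochastic $p$-Laplace system and asked for an extension to generalized Newtonian fluids. Their result was sharpened in [DHW] and carried over to the $p$-Stokes system in [LW]; see also [LeZ].

We answer their question for shear-thickening fluids. Let $u_m$ be the semi-implicit Euler approximation with step $\tau$ and divergence-free elements of size $h$. Put $\sigma=2$ in the periodic case and $\sigma=1$ in the no-slip case. Theorem 3.1 states that

$$
\max_m\|u(t_m)-u_m\|_{L^2}^2+\tau\sum_m\|F(\mathcal Gu(t_m))-F(\mathcal Gu_m)\|_{L^2}^2=O(\tau+h^\sigma) \tag{1.2}
$$

in probability. It requires $h^2\lesssim\tau$ if $\kappa>0$, and $h^{p'}\lesssim\tau$ if $\kappa=0$. Under the explicit condition (2.6) on $p$ and the growth of $\Phi$, the bound holds in every $L^n(\Omega)$, with no loss of order.

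The proof has three ingredients.

1. We bound the convective term by the natural distance plus $K(u)$ times the error of the previous step. For model (G) a div–curl identity makes this possible even where the viscosity vanishes.
2. A scale-invariant estimate for the stationary problem bounds $K(u)$ by a power of the energy plus the relative dissipation of the energy.
3. Itô's formula for the logarithm of the energy then gives all exponential moments of $\int_0^TK(u)\,\mathrm dt$.

### 1.4. Comparison with Breit–Hofmanová–Loisel

The estimate in [BHL] has order $\alpha<1/2$ in time, uses a random time grid, and assumes global space and time regularity of $F(\nabla u)$. Here the grid is uniform, the order is exactly $1/2$, convection is present, and all hypotheses concern the data. On the other hand, [BHL] allows all $p>1$ and needs no relation between $h$ and $\tau$.

We do not treat the symmetric gradient with $\kappa=0$. For model (S) with $p<12/5$ we obtain the rate only in probability.

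### 1.5. Further bibliographical comments

Several tools are borrowed. The identity in Lemma 2.2 is the div–curl structure of [CLMS]. Lemma 4.1 adapts Savaré's translation method [Sa] to solenoidal fields. Estimates for the energy of stochastic gradient flows are due to Gess [Ge], and their use for the time regularity of $F$ is due to Wichmann [Wi]. Dividing a higher-order energy inequality by the energy goes back to [FGT].

### 1.6. Outline

Section 2 fixes the setting and states the auxiliary result on the continuous problem, Theorem 2.4. Section 3 contains the algorithm and the main theorem with its proof. Theorem 2.4 is proved in Section 4.

## 2. Mathematical framework

Constants may depend on $p,\kappa,T,\mathcal O,u_0,\Phi$ and on the constants in (2.9) and (3.2), but not on $h$ or $\tau$. We write $X\preceq a$ if $\|X\|_{L^n(\Omega)}\le c_na$ for every $n<\infty$. By Hölder's inequality such bounds can be multiplied.

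### 2.1. The nonlinear tensor

Let $\varphi(\xi)=\int_0^{|\xi|}(\kappa+t)^{p-2}t\,\mathrm dt$. The following facts are standard [DE, DK].

**Lemma 2.1.** *For all matrices $\xi,\eta,\zeta$ and all $\varepsilon>0$,*

$$
\begin{aligned}
|F(\xi)-F(\eta)|^2&\sim(S(\xi)-S(\eta)):(\xi-\eta)\sim\varphi(\eta)-\varphi(\xi)-S(\xi):(\eta-\xi)\\
&\sim(\kappa+|\xi|)^{p-2}|\xi-\eta|^2+|\xi-\eta|^p,\\
|(S(\xi)-S(\eta)):(\xi-\zeta)|&\le c_\varepsilon|F(\xi)-F(\eta)|^2+\varepsilon|F(\xi)-F(\zeta)|^2 .
\end{aligned}
$$

### 2.2. Function spaces

Let $V$ consist of the solenoidal fields in $W^{1,p}_0(\mathcal O)$, extended by zero to $\mathbb R^3$. On the torus we take the solenoidal fields in $W^{1,p}$ with mean zero. Let $H$ be the closure of $V$ in $L^2$, with orthogonal projection $P_H$.

We write $\|\cdot\|_q$ for the $L^q$-norm, $\|\cdot\|=\|\cdot\|_2$, $\|v\|_V=\|\nabla v\|_p$ and $\delta_yv=v(\cdot+y)-v$. We set

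$$
\langle Av,w\rangle=\int S(\mathcal Gv):\mathcal Gw,\qquad J(v)=\int\varphi(\mathcal Gv),\qquad Y(v)=1+J(v),
$$

$$
D(v,w)=\|F(\mathcal Gv)-F(\mathcal Gw)\|^2,\qquad b(z,v,w)=\int (z\cdot\nabla)v\cdot w .
$$

Lemma 2.1 and Korn's inequality give $Y(v)\sim1+\|v\|_V^p$ and

$$
\begin{aligned}
D(v,w)&\sim\langle Av-Aw,v-w\rangle\sim J(w)-J(v)-\langle Av,w-v\rangle,\\
D(v,w)&\ge c\|v-w\|_V^p+c\kappa^{p-2}\|\nabla(v-w)\|^2 .
\end{aligned}\tag{2.1}
$$

For solenoidal $z$ the form $b$ is antisymmetric in its last two arguments. The Gronwall coefficient is

$$
K(v)=\|\nabla v\|_3^2\ \text{ for (S)},\qquad K(v)=\|\nabla v\|_{\max\{p,\,3(4-p)/2\}}^{4-p}\ \text{ for (G)}. \tag{2.2}
$$

In both cases $K(v)\le c(1+\|\nabla v\|_3^2+\|v\|_V^2)$.

**Lemma 2.2.** *Let $v,w\in V$. Let $z\in W^{1,p}$ be solenoidal, with compact support in $\mathbb R^3$ or with mean zero on $\mathbb T^3$.*

*(a) For every $\varepsilon>0$ we have $|b(z,v,w)|\le\varepsilon D(v,v-w)+c_\varepsilon K(v)\|z\|^2$.*

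*(b) If $z\in V$, then $|b(z,v,w)|\le cN(z)\|v\|_V\|w\|_V$. Here $N(z)=\|z\|$ for $p\ge\frac{12}5$, and $N(z)=\|z\|^{3-p}\|z\|_V^{p-2}$ for $p<\frac{12}5$.*

*Proof.* For (S), part (a) follows from $|b|\le\|z\|\|\nabla v\|_3\|w\|_6$ and (2.1).

For the remaining claims let $\psi=\operatorname{curl}(-\Delta)^{-1}z$. Then $\operatorname{curl}\psi=z$, the field $\psi$ is bounded, and $\|\psi\|_{3r/(3-r)}\le c\|z\|_r$ for $1<r<3$. Integration by parts, first for smooth $v$ and $w$, gives

$$
b(z,v,w)=\sum_i\int\psi\cdot(\nabla w_i\times\nabla v_i). \tag{2.3}
$$

For (G) it follows that

$$
|b(z,v,w)|\le\varepsilon\int|\nabla v|^{p-2}|\nabla w|^2+c_\varepsilon\int_{\mathcal O}|\nabla v|^{4-p}|\psi|^2 .
$$

Lemma 2.1, Hölder's inequality and $\|\psi\|_6\le c\|z\|$ prove (a).

By (2.3) we also have $|b|\le c\|\psi\|_{L^{p/(p-2)}(\mathcal O)}\|v\|_V\|w\|_V$. This proves (b) for $p\ge12/5$, where $p/(p-2)\le6$. For $p<12/5$, Sobolev embedding and interpolation give

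$$
\|\psi\|_{p/(p-2)}\le c\|z\|^{1-\theta}\|z\|_V^\theta,\qquad \theta=\frac{12-5p}{5p-6}\le\frac15\le p-2 .
$$

Since $\|z\|\le c\|z\|_V$, the claim follows. ∎

### 2.3. The probability framework

Let $W$ be a cylindrical Wiener process on a stochastic basis with the usual conditions. It acts on a separable Hilbert space $\mathfrak U$ with orthonormal basis $(\mathfrak e_k)$. For $\Psi:\mathfrak U\to V$ put

$$
[\Psi]=\Big\|\Big(\sum_k|\nabla\Psi\mathfrak e_k|^2\Big)^{1/2}\Big\|_p .
$$

We write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm into $H$. We assume that $u_0\in V$ is deterministic, that $\Phi(v)$ maps into $V$ for $v\in V$, and that for some $\nu\in[0,1]$

$$
\|\Phi(v)-\Phi(w)\|_{HS}\le c\|v-w\|,\qquad\|\Phi(v)\|_{HS}\le c(1+\|v\|)^\nu,\qquad[\Phi(v)]\le c(1+\|v\|_V). \tag{2.4}
$$

At the endpoint $p=11/5$ we always require $\nu<1/10$.

Examples are additive noise with $[\Phi]<\infty$, and $\Phi(v)\mathfrak e_k=\lambda_kv$ with $(\lambda_k)\in\ell^2$. On the torus one may take $\Phi(v)\mathfrak e_k=P_Hg_k(\cdot,v)$ with the coefficients $g_k$ of [BHL].

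The Burkholder–Davis–Gundy (BDG) inequality holds in $H$. Since $p\ge2$, it also holds in $V$ [NVW], in the form

$$
\mathbb E\sup_t\Big\|\int_0^t\Psi\,\mathrm dW\Big\|_V^n\le c_n\mathbb E\Big(\int_0^T[\Psi]^2\,\mathrm dt\Big)^{n/2}.
$$

### 2.4. The concept of solution and preliminary results

**Definition 2.3.** A weak solution of (1.1) is an adapted process with paths in $C([0,T];H)\cap L^p(0,T;V)$ such that a.s., for all $t$ and all $\phi\in V$,

$$
(u(t)-u_0,\phi)+\int_0^t\big(\langle Au,\phi\rangle+b(u,u,\phi)\big)\mathrm ds=(Z(t),\phi),\qquad Z(t):=\int_0^t\Phi(u)\,\mathrm dW .
$$

Since $p\ge11/5$, the drift $f=-Au-P_H(u\cdot\nabla)u$ lies in $L^{p'}(0,T;V^*)$. Hence Itô's formula for the squared $H$-norm applies. Define

$$
\beta_0=\begin{cases}\frac2{5p-9},&p\le\frac{12}5,\\[2pt] \frac{(4-p)_+}p,&p\ge\frac{12}5,\end{cases}
\qquad
\beta=\begin{cases}\beta_0&\text{for (G)},\\[2pt] \frac{2p}{7p-12}&\text{for (S)},\ p\le3,\\[2pt] \frac2p&\text{for (S)},\ p\ge3.\end{cases} \tag{2.5}
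$$

The condition for strong convergence is

$$
\beta\le1\qquad\text{and}\qquad2\nu<2p-2-p\beta. \tag{2.6}
$$

For $\nu=0$ it holds throughout (G), and for (S) if $p\ge12/5$. For $\nu=1$ it holds for (G) if $p>8/3$, and for (S) if $p>3$.

Let $\tau=T/M$, $t_m=m\tau$ and $I_m=(t_{m-1},t_m]$.

**Theorem 2.4.** *There is a unique weak solution $u$. It satisfies*

$$
\Lambda_0:=\sup_{t\le T}Y(u)+\int_0^T\big(\|Au\|^2+\|f\|^2+\|\nabla u\|_3^6\big)\mathrm dt\preceq1, \tag{2.7}
$$

$$
\sum_{m=1}^M\int_{I_m}D(u(t),u(t_m))\,\mathrm dt\preceq\tau,\qquad\int_0^T\|\delta_yF(\mathcal Gu)\|^2\,\mathrm dt\preceq|y|^\sigma . \tag{2.8}
$$

*If (2.6) holds, then $\mathbb E\exp\big(\lambda\int_0^TK(u)\,\mathrm dt\big)<\infty$ for every $\lambda>0$.*

### 2.5. Discretization in space

For $h\in(0,1]$ let $V_h\subset V$ be a finite-dimensional space. We assume there is a linear map $\Pi_h:V\to V_h$ such that, for all $v\in V$, all matrices $Q$ and a.e. $x\in\mathcal O$,

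$$
|\nabla\Pi_hv(x)-Q|\le\frac c{h^3}\int_{B_{c'h}(x)}|\nabla v-Q|,\qquad\|v-\Pi_hv\|\le ch\|\nabla(v-\Pi_hv)\|. \tag{2.9}
$$

In particular $\|\Pi_hv\|_V\le c\|v\|_V$ and $\|v-\Pi_hv\|\le ch\|v\|_V$. We also allow $h=0$, with $V_0=V$ and $\Pi_0=\mathrm{Id}$. This is the time-discrete scheme on a general Lipschitz domain.

An example is the solenoidal part of the modified Bernardi–Raugel space of [GN], on a quasi-uniform mesh of a Lipschitz polyhedron or of the torus. Let $\Pi_hv$ be the Scott–Zhang interpolant [SZ], corrected by face bubbles so that the flux through every face is preserved. The divergence is constant on each tetrahedron, so $\Pi_hv$ is solenoidal.

This operator is local and $W^{1,1}$-stable, and it reproduces affine fields. That gives the first inequality in (2.9). The second is Poincaré's inequality on each tetrahedron, where the four fluxes of $v-\Pi_hv$ vanish. On the torus one subtracts the mean of $\Pi_hv$, which preserves both bounds.

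**Lemma 2.5.** *For $h>0$ and $v,w\in V$,*

$$
D(\Pi_hv,w)\le cD(v,w)+\frac c{h^3}\int_{|y|\le c'h}\|\delta_yF(\mathcal Gw)\|^2\,\mathrm dy .
$$

*Proof.* Fix $x$ and put $Q=\mathcal Gw(x)$. By (2.9),

$$
|\mathcal G\Pi_hv(x)-Q|^2\le ch^{-3}\int_{B_{c'h}(x)}|\mathcal Gv-Q|^2 .
$$

For (S) one adds a suitable skew matrix to $Q$ in (2.9) and uses Korn's inequality on the ball. By Lemma 2.1, $|F(\xi)-F(Q)|^2$ is equivalent to a convex increasing function of $|\xi-Q|^2$. Jensen's inequality therefore gives

$$
|F(\mathcal G\Pi_hv(x))-F(Q)|^2\le ch^{-3}\int_{|y|\le c'h}|F(\mathcal Gv(x+y))-F(\mathcal Gw(x))|^2\,\mathrm dy .
$$

Insert $F(\mathcal Gw(x+y))$ and integrate in $x$. ∎

## 3. Finite element based space-time approximation

The discrete solution starts from $\Pi_hu_0$, which takes the place of $u_{m-1}$ below when $m=1$. For $m=1,\dots,M$ we determine $u_m\in V_h$ by

$$
(u_m-u_{m-1},\phi)+\tau\langle Au_m,\phi\rangle+\tau b(u_{m-1},u_m,\phi)=(\Phi(u_{m-1})\Delta_mW,\phi)\qquad\forall\phi\in V_h, \tag{3.1}
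$$

where $\Delta_mW=W(t_m)-W(t_{m-1})$. The operator acting on $u_m$ is continuous, strictly monotone and coercive. Hence $u_m$ exists and is unique for every $\tau$. It depends continuously on the data, so it is $\mathfrak F_{t_m}$-measurable.

### 3.1. Error analysis

Define

$$
\mathcal E=\max_{1\le m\le M}\|u(t_m)-u_m\|^2+\tau\sum_{m=1}^MD(u(t_m),u_m)+\sum_{m=1}^M\int_{I_m}D(u(t),u_m)\,\mathrm dt .
$$

**Theorem 3.1.** *Consider (S) or (G) under the assumptions of Sections 2.3 and 2.5. Suppose that*

$$
h^2\le c\tau\ \text{ if }\kappa>0,\qquad h^{p'}\le c\tau\ \text{ if }\kappa=0. \tag{3.2}
$$

*(a) There is a constant $c_*$ such that*

$$
\exp\Big(-c_*\int_0^TK(u)\,\mathrm dt\Big)\,\mathcal E\preceq\tau+h^\sigma. \tag{3.3}
$$

*In particular, $\mathbb P\big(\mathcal E>R(\tau+h^\sigma)\big)\le c_n(\log R)^{-n}$ for all $R\ge2$ and all $n$.*

*(b) If (2.6) holds, then for every $n<\infty$*

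$$
\mathbb E[\mathcal E^n]\le c_n(\tau+h^\sigma)^n .
$$

**Remark 3.2.**

- The balanced choice $\tau\sim h^\sigma$ satisfies (3.2), except in the periodic case with $\kappa=0$. There $\tau\sim h^{p'}$ gives order $p'/2$ in space. We do not claim that the spatial order is optimal in that case or in the no-slip case.
- If $\kappa>0$ and $\Phi(u_0)\ne0$, the order in time is optimal. By (2.1), $\mathcal E\ge c\sum_m\inf_{v\in H}\int_{I_m}\|u-v\|^2\,\mathrm dt$. The drift part of $u$ contributes $O(\tau^2)$ in expectation. Itô's isometry gives
$$
\mathbb E\sum_m\inf_v\int_{I_m}\|Z-v\|^2\,\mathrm dt=\sum_m\int_{I_m}\frac{(t-t_{m-1})(t_m-t)}{\tau}\,\mathbb E\|\Phi(u)\|_{HS}^2\,\mathrm dt,
$$
which is asymptotic to $\frac\tau6\mathbb E\int_0^T\|\Phi(u)\|_{HS}^2\,\mathrm dt$.

*Proof of Theorem 3.1.* It suffices to prove (3.3). The tail bound then follows from Markov's inequality and $\int_0^TK(u)\,\mathrm dt\preceq1$. Part (b) follows from Hölder's inequality and the last assertion of Theorem 2.4. We proceed in four steps.

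- Step 1 derives the error inequality for one time step.
- Step 2 treats the convective term.
- Step 3 bounds the consistency error.
- Step 4 handles the noise and the random Gronwall factor.

**Step 1.** Testing (3.1) with $u_m$ gives $\|u_m\|\le\|u_{m-1}+\Phi(u_{m-1})\Delta_mW\|$. Squaring, summing, and using BDG and the discrete Gronwall lemma, we get $\max_m\|u_m\|\preceq1$. Thus

$$
\Lambda:=\Lambda_0+\max_m\|u_m\|\preceq1 .
$$

Put

$$
U_m=\Pi_hu(t_m),\quad\eta_m=u(t_m)-U_m,\quad e_m=U_m-u_m,\quad E_m=e_m+\eta_m,\quad D_m=D(U_m,u_m),
$$

$$
\xi_m=\int_{I_m}(\Phi(u)-\Phi(u_{m-1}))\,\mathrm dW,\qquad\tilde E_m=E_{m-1}+\xi_m .
$$

Here $e_0=0$, $D_0=0$ and $E_0=\eta_0$. For $t\in I_m$ we write

$$
\zeta=u(t)-U_m,\qquad z=u(t)-u_{m-1},\qquad z_1=u(t)-u(t_{m-1}).
$$

The quantities $\|u\|_V$, $\|U_m\|_V$ and $\|e_m\|$ are all at most $c\Lambda$.

Subtract (3.1) from the weak formulation and take $\phi=e_m$. The three resulting terms satisfy

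$$
\begin{aligned}
(E_m-\tilde E_m,e_m)&\ge\tfrac12\|E_m\|^2-\tfrac12\|\tilde E_m\|^2+\tfrac14\|E_m-\tilde E_m\|^2-\|\eta_m\|^2,\\
\langle Au-Au_m,e_m\rangle&\ge c_0D_m-cD(u,U_m),\\
b(u,u,e_m)-b(u_{m-1},u_m,e_m)&=b(z,u,e_m)+b(u_{m-1},\zeta,e_m).
\end{aligned}
$$

The second line follows from Lemma 2.1, and the third uses $b(u_{m-1},e_m,e_m)=0$. Therefore

$$
\begin{aligned}
\tfrac12\|E_m\|^2+\tfrac14\|E_m-\tilde E_m\|^2+c_0\tau D_m\le{}&\tfrac12\|\tilde E_m\|^2+\|\eta_m\|^2\\
&+\int_{I_m}\big(cD(u,U_m)+|b(z,u,e_m)|+|b(u_{m-1},\zeta,e_m)|\big)\mathrm dt .
\end{aligned}\tag{3.4}
$$

**Step 2.** Write $e_m=(u-u_m)-(u-U_m)$ and apply Lemma 2.2(a) to both parts. Since $z=z_1+E_{m-1}$, we obtain

$$
|b(z,u,e_m)|\le\varepsilon D_m+cD(u,U_m)+c_\varepsilon K(u)\big(\|E_{m-1}\|^2+\|z_1\|^2\big).
$$

It remains to estimate $b(u_{m-1},\zeta,e_m)$.

*The case $\kappa>0$.* From $u_{m-1}=U_{m-1}-e_{m-1}$, interpolation and (2.1) we have $\|u_{m-1}\|_3^2\le c\Lambda^2+c\Lambda D_{m-1}^{1/2}$. Moreover $\|\nabla\zeta\|^2\le c\min\{\Lambda^2,D(u,U_m)\}$. Hence

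$$
|b(u_{m-1},\zeta,e_m)|\le\|u_{m-1}\|_3\|\nabla\zeta\|\|e_m\|_6\le\varepsilon(D_m+D_{m-1})+c_\varepsilon\Lambda^4D(u,U_m).
$$

*The case $\kappa=0$.* Now $p\le4$. With $z_2=z_1+\eta_{m-1}$ we have

$$
b(u_{m-1},\zeta,e_m)=b(u,\zeta,e_m)-b(z_2,\zeta,e_m)-b(e_{m-1},\zeta,e_m).
$$

Let $\hat z\in\{z_2,e_{m-1}\}$ and $L\ge1$. Lemma 2.2(b) and Young's inequality give

$$
|b(\hat z,\zeta,e_m)|\le\varepsilon\|e_m\|_V^p+\varepsilon L^{-1}N(\hat z)^{p/(p-2)}+c_\varepsilon L^{p-2}\|\zeta\|_V^p .
$$

The exponent of $\|\hat z\|$ in $N(\hat z)^{p/(p-2)}$ is at least $2$. The exponent of $\|\hat z\|_V$ is $0$ or $p$. Consequently

$$
N(z_2)^{p/(p-2)}\le c\Lambda^c\|z_2\|^2,\qquad N(e_{m-1})^{p/(p-2)}\le c\Lambda^c\big(\|e_{m-1}\|^2+\|e_{m-1}\|_V^p\big).
$$

Take $L=\Lambda^c$ and use (2.1). After renaming $\varepsilon$, the two terms together are at most

$$
\varepsilon(D_m+D_{m-1})+c\big(\|E_{m-1}\|^2+\|\eta_{m-1}\|^2+\|z_1\|^2\big)+c_\varepsilon\Lambda^cD(u,U_m).
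$$

For $b(u,\zeta,e_m)$ we split

$$
\zeta=\zeta_f+\zeta_Z+\eta_m,\qquad\zeta_f=-\int_t^{t_m}f\,\mathrm ds,\qquad\zeta_Z=Z(t)-Z(t_m).
$$

Let $\mu=\|u\|_{2p/(p-2)}$, so that $\mu\le c\|\nabla u\|_3$. We use antisymmetry for the part $\zeta_f+\eta_m$ only, and find

$$
|b(u,\zeta,e_m)|\le\mu\|e_m\|_V\|\zeta_f+\eta_m\|+\mu\|\zeta_Z\|_V\|e_m\|\le\varepsilon D_m+\varepsilon\|e_m\|^2+c_\varepsilon r,
$$

where

$$
r=\mu^{p'}\|\zeta_f+\eta_m\|^{p'}+\mu^2\|\zeta_Z\|_V^2 .
$$

We set $r=0$ if $\kappa>0$.

Insert these bounds into (3.4), and use

$$
\|e_m\|^2\le3\big(\|E_m-\tilde E_m\|^2+\|\tilde E_m\|^2+\|\eta_m\|^2\big),\qquad\|E_{m-1}\|^2\le2\|\tilde E_m\|^2+2\|\xi_m\|^2 .
$$

For a small fixed $\varepsilon$ we arrive at

$$
\|E_m\|^2+\tfrac32c_0\tau D_m\le(1+k_m)\big(\|\tilde E_m\|^2+\|\xi_m\|^2\big)+\tfrac12c_0\tau D_{m-1}+R_m, \tag{3.5}
$$

where

$$
k_m=c_*\int_{I_m}(1+K(u))\,\mathrm dt,
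$$

$$
R_m=c\big(\|\eta_{m-1}\|^2+\|\eta_m\|^2\big)+c\int_{I_m}\big(\Lambda^cD(u,U_m)+(1+K(u))\|z_1\|^2+r\big)\mathrm dt .
$$

The variable $\Lambda$ is not adapted, but it occurs only in $R_m$.

**Step 3.** We show that $\sum_mR_m\preceq\tau+h^\sigma$. Lemma 2.5, the bounds (2.8) and the triangle inequality for $D^{1/2}$ give

$$
\sum_m\int_{I_m}D(u,U_m)\,\mathrm dt+\tau\sum_mD(u(t_m),U_m)\preceq\tau+h^\sigma. \tag{3.6}
$$

Write $\bar D_m=D(u(t_m),U_m)$. By (2.9), (2.1) and (3.2),

$$
\|\eta_m\|^2\le c\tau\bar D_m\quad\text{if }\kappa>0,\qquad
\|\eta_m\|^2\le c\tau^{2-2/p}\bar D_m^{2/p}\le c(\tau\bar D_m+\tau^2)\quad\text{if }\kappa=0 .
$$

Also $\|\eta_0\|^2\le ch^2\le c\tau$. Hence $\sum_{m=0}^M\|\eta_m\|^2\preceq\tau+h^\sigma$.

By (2.7) and BDG we have $\|z_1\|+\|\zeta_Z\|_V\preceq\sqrt\tau$, uniformly in $t$. By (2.7) we also have $\int_0^T(K(u)^2+\mu^4)\,\mathrm dt\preceq1$. The Cauchy–Schwarz inequality in time yields

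$$
\int_0^T\big((1+K(u))\|z_1\|^2+\mu^2\|\zeta_Z\|_V^2\big)\mathrm dt\preceq\tau .
$$

Finally let $\kappa=0$. Since $1<p'<2$, we have

$$
\|\eta_m\|^{p'}\le c\Lambda^2\tau,\qquad\|\zeta_f\|^{p'}\le c\Lambda\int_{I_m}\|f\|\,\mathrm ds .
$$

Moreover,

$$
\sum_m\int_{I_m}\mu^{p'}\mathrm dt\int_{I_m}\|f\|\,\mathrm dt\le\tau\Big(\int_0^T\mu^{2p'}\mathrm dt\Big)^{1/2}\Big(\int_0^T\|f\|^2\mathrm dt\Big)^{1/2}\preceq\tau .
$$

This proves the claim.

**Step 4.** The weights $\varrho_m=\prod_{j\le m}(1+k_j)^{-1}$, with $\varrho_0=1$, are adapted and decreasing. Multiply (3.5) by $\varrho_m$. The factor in front of the bracket becomes $\varrho_{m-1}$, which is $\mathfrak F_{t_{m-1}}$-measurable. Put

$$
X_j=\max_{0\le m\le j}\varrho_m\|E_m\|^2+c_0\tau\sum_{m=1}^j\varrho_mD_m,\qquad\mathcal M_j=\sum_{m=1}^j\varrho_{m-1}(E_{m-1},\xi_m).
$$

Summation gives

$$
X_j\le c\Big(\|\eta_0\|^2+\max_{m\le j}|\mathcal M_m|+\sum_{m\le j}\varrho_{m-1}\|\xi_m\|^2+\sum_mR_m\Big).
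$$

On $I_m$ we have $\|\Phi(u)-\Phi(u_{m-1})\|_{HS}\le c(\|E_{m-1}\|+\|z_1\|)$. For $n\ge2$, the BDG and Minkowski inequalities therefore give

$$
\big\|\varrho_{m-1}\|\xi_m\|^2\big\|_{L^n(\Omega)}\le c_n\tau\big(\|X_{m-1}\|_{L^n(\Omega)}+\tau\big),
$$

$$
\Big\|\max_{m\le j}|\mathcal M_m|\Big\|_{L^n(\Omega)}^2\le c_n\tau\sum_{m\le j}\big(\|X_{m-1}\|_{L^n(\Omega)}^2+\tau^2\big).
$$

Together with Step 3 this shows

$$
\|X_j\|_{L^n(\Omega)}^2\le c_n(\tau+h^\sigma)^2+c_n\tau\sum_{m<j}\|X_m\|_{L^n(\Omega)}^2 .
$$

The discrete Gronwall lemma yields $X_M\preceq\tau+h^\sigma$. Since $\varrho_M\ge\exp\big(-c_*\int_0^T(1+K(u))\,\mathrm dt\big)$, the estimate (3.3) follows from (3.6) and the triangle inequality. ∎

## 4. Regularity of the solution

### 4.1. The stationary problem

**Lemma 4.1.** *Let $v\in V$ with $Av\in H$, and write $Y=Y(v)$.*

*(a) For all $y\in\mathbb R^3$ we have $\|\delta_yF(\mathcal Gv)\|^2\le c|y|\,(Y+\|Av\|^2)$.*

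*(b) If $p<3$ and $p\le q\le3$, then*

$$
\|\nabla v\|_q^q\le cY^{q/p}+cY^{1-\vartheta/3}\|Av\|^{2\vartheta},\qquad\vartheta=\frac{3(q-p)}{5p-6}. \tag{4.1}
$$

*Proof.* A Lipschitz domain has the uniform cone property. Thus there are $r_0>0$ and congruent open cones $\mathcal C(x_0)$, $x_0\in\overline{\mathcal O}$, such that $x+y\notin\mathcal O$ whenever $x\in B_{4r_0}(x_0)\setminus\mathcal O$, $y\in\mathcal C(x_0)$ and $|y|\le r_0$. On the torus any cone will do.

Fix $x_0$ and $r\le r_0$. All balls below are centred at $x_0$. Let $\bar v$ be the mean of $v$ over $B_{4r}$ if $B_{3r}\subset\mathcal O$. Otherwise let $\bar v=0$; in that case $v$ vanishes on a fixed fraction of $B_{4r}$. In both cases

$$
\|v-\bar v\|_{L^s(B_{4r})}\le cr\|\nabla v\|_{L^s(B_{4r})},\qquad s=2,p .
$$

Choose $\chi\in C_c^\infty(B_{3r};[0,1])$ with $\chi=1$ on $B_{2r}$ and $|\nabla^j\chi|\le cr^{-j}$ for $j=1,2$. For $y\in\mathcal C(x_0)$ with $|y|/r$ small, the map $\phi(x)=x+\chi(x)y$ is a diffeomorphism that maps the complement of $\mathcal O$ into itself. By the Piola identity,

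$$
v^y=\bar v+\operatorname{adj}(\nabla\phi)\,(v-\bar v)\circ\phi
$$

is solenoidal, and so it belongs to $V$. On the torus, note that $v^y-v$ is solenoidal and supported in a ball, and hence has mean zero.

We have $v^y=v$ outside $B_{3r}$ and $v^y=v(\cdot+y)$ on $B_{2r}$. On $B_{3r}$,

$$
|\det\nabla\phi-1|\le c\frac{|y|}r,\qquad|\nabla v^y-(\nabla v)\circ\phi|\le c\frac{|y|}r\Big(|\nabla v|+\frac{|v-\bar v|}r\Big)\circ\phi .
$$

Set

$$
a^p=r^{-3}\int_{B_{4r}}(1+|\nabla v|)^p,\qquad g^2=r^{-1}\int_{B_{4r}}|Av|^2 .
$$

A change of variables gives $J(v^y)-J(v)\le c|y|r^2a^p$. Moreover $\|v^y-v\|\le c|y|r^{3/2}a$. By (2.1),

$$
r^{-3}\int_{B_{2r}}|\delta_yF(\mathcal Gv)|^2\le cr^{-3}\big(J(v^y)-J(v)-(Av,v^y-v)\big)\le c\frac{|y|}r\big(a^p+g^{p'}\big). \tag{4.2}
$$

Every vector is the difference of two vectors in $\mathcal C(x_0)$ of comparable length. Hence (4.2) holds on $B_{3r/2}$ for all $y$ with $|y|/r$ small. Taking $r=r_0$ and a finite covering proves (a) for small $y$. For the other $y$, claim (a) is trivial.

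For (b), first let $\max\{3,2p-2\}\le q<3p/2$. In three dimensions the Nikolskii space $B^{1/2}_{2,\infty}$ embeds locally into $L^s$ for every $s<3$. We use this with $s=2q/p$. Since $|\xi|^p\le|F(\xi)|^2$, the estimate (4.2) gives

$$
\int_{B_r}|\mathcal Gv|^q\le cr^3\big(a^q+g^{q/(p-1)}\big).
$$

Sum over a covering by balls of radius $r$ with bounded overlap. Both $q/p$ and $q/(2p-2)$ are at least $1$. Together with Korn's inequality in $L^q$, this yields

$$
\|\nabla v\|_q^q\le cr^{3-3q/p}Y^{q/p}+cr^{3-q/(2p-2)}\|Av\|^{q/(p-1)} .
$$

The two terms agree when $r^{5p-6}=Y^{2p-2}\|Av\|^{-2p}$. Taking the smaller of this radius and $r_0$ proves (4.1) for the present $q$.

The right-hand side of (4.1) is equivalent to $Y\big(Y^{(5p-6)/(3p)}+Y^{-1/3}\|Av\|^2\big)^\vartheta$, and $\vartheta$ is affine in $q$. Hölder interpolation with the case $q=p$ completes the proof. ∎

Let $v_\ell$ denote the mollification of $v$ at radius $\ell$. For $\ell=0$ we mean $v$ itself.

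**Corollary 4.2.** *For $v$ as in Lemma 4.1, uniformly in $\ell\ge0$,*

$$
\|(v_\ell\cdot\nabla)v\|^2\le\tfrac14\|Av\|^2+cY^{1+\beta_0}, \tag{4.3}
$$

$$
\|\nabla v\|_3^6\le cY^3(1+\|Av\|^2), \tag{4.4}
$$

$$
K(v)\le cY^\beta+c\|Av\|^2/Y. \tag{4.5}
$$

*Proof.* For $p\ge12/5$, the left-hand side of (4.3) is at most $\|v\|_{2p/(p-2)}^2\|v\|_V^2\le cY^{4/p}$.

For $p<12/5$ put $\theta=\frac{12-5p}{5p-6}$ and use (4.1) with $q=\frac{6p}{5p-6}$. This gives

$$
\|(v_\ell\cdot\nabla)v\|^2\le\|v\|_{3p/(3-p)}^2\|\nabla v\|_q^2\le cY^{4/p}+cY^{(5-\theta)/3}\|Av\|^{2\theta}.
$$

Since $4/p\le1+\beta_0=\frac{5-\theta}{3(1-\theta)}$, Young's inequality proves (4.3).

The bound (4.4) is trivial for $p\ge3$. For $p<3$ it is the square of (4.1) with $q=3$, where $4\vartheta<2$.

If $K$ is a power of a norm dominated by $\|\cdot\|_V$, then (4.5) is immediate. Otherwise $K(v)=\|\nabla v\|_q^{2q/3}$, with $q=3$ for (S) and $q=3(4-p)/2$ for (G). Put $\theta'=2\vartheta/3$. Then (4.1) gives

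$$
K(v)\le cY^{2q/(3p)}+cY^{(2+2\theta')/3}\big(\|Av\|^2/Y\big)^{\theta'} .
$$

In both cases $\frac{2q}{3p}\le\beta=\frac{2+2\theta'}{3(1-\theta')}$, so Young's inequality proves (4.5). ∎

### 4.2. An Itô inequality for the energy

**Lemma 4.3.** *Let $X$ be adapted, with paths in $C([0,T];H)\cap L^p(0,T;V)$, and let*

$$
\mathrm dX=(g-AX)\,\mathrm dt+\Psi\,\mathrm dW,\qquad X(0)=u_0\in V .
$$

*Assume that $g$ and $\Psi$ are progressively measurable, that $g$ is $H$-valued, and that $\mathbb E\int_0^T(\|g\|^2+[\Psi]^p)\,\mathrm dt<\infty$. Then $AX\in L^2(\Omega\times(0,T);H)$. Moreover, a.s. for all $s\le t$,*

$$
J(X(t))\le J(X(s))+\int_s^t\Big((AX,g-AX)+cY(X)^{1-2/p}[\Psi]^2\Big)\mathrm dr+\int_s^t(AX,\Psi\,\mathrm dW). \tag{4.6}
$$

*Proof.* The part of $A$ in $H$ is the subdifferential of $J$. We use the Moreau–Yosida approximations $J_\lambda$ and $A_\lambda=J_\lambda'$, see [Bz]. With $x_\lambda=(I+\lambda A)^{-1}x$ they satisfy

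$$
J_\lambda(x)=J(x_\lambda)+\frac{\|x-x_\lambda\|^2}{2\lambda},\qquad A_\lambda x=Ax_\lambda .
$$

For $w\in V$, take $x_\lambda+w$ as a competitor in the definition of $J_\lambda(x+w)$. Lemma 2.1 then gives

$$
J_\lambda(x+w)\le J_\lambda(x)+(A_\lambda x,w)+c(1+J_\lambda(x))^{1-2/p}\|w\|_V^2+c\|w\|_V^p. \tag{4.7}
$$

Let $\mathrm d\hat X=a\,\mathrm dt+\Psi\,\mathrm dW$ with $a\in L^2(\Omega\times(0,T);H)$. We claim that

$$
J_\lambda(\hat X)\Big|_s^t\le\int_s^t\Big((A_\lambda\hat X,a)+c(1+J_\lambda(\hat X))^{1-2/p}[\Psi]^2\Big)\mathrm dr+\int_s^t(A_\lambda\hat X,\Psi\,\mathrm dW). \tag{4.8}
$$

First let $\Psi$ be bounded and elementary. On each interval of a partition of $[s,t]$, apply (4.7) to the noise increment $w_i$ and convexity to the drift increment. Then let the mesh size tend to zero.

The first-order sums converge because $A_\lambda$ is Lipschitz. The sum of the $\|w_i\|_V^p$ tends to zero because $p>2$. In the remaining sum, $\|w_i\|_V^2$ may be replaced by its conditional expectation, up to a martingale that tends to zero in probability. That conditional expectation is at most $c[\Psi]^2$ times the length of the interval. This proves (4.8). General $\Psi$ follow by approximation, since every term is continuous for fixed $\lambda$.

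Now let $X_\lambda$ solve the equation with $A_\lambda$ in place of $A$. By (4.8) and Gronwall's lemma,

$$
\sup_t\mathbb EJ_\lambda(X_\lambda)+\mathbb E\int_0^T\|A_\lambda X_\lambda\|^2\,\mathrm dt\le c .
$$

Monotonicity gives

$$
\sup_t\|X_\lambda-X_{\lambda'}\|^2\le c(\lambda+\lambda')\int_0^T\big(\|A_\lambda X_\lambda\|^2+\|A_{\lambda'}X_{\lambda'}\|^2\big)\mathrm dt .
$$

So $X_\lambda$ converges to a process $\tilde X$, which lies in $L^p(\Omega\times(0,T);V)$. By maximal monotonicity, $A_\lambda X_\lambda\rightharpoonup A\tilde X$ in $L^2(\Omega\times(0,T);H)$. Hence $\tilde X$ solves the same equation as $X$, and $\tilde X=X$ by monotonicity.

We may therefore apply (4.8) to $X$ itself and let $\lambda\to0$. Since $J_\lambda\uparrow J$, $A_\lambda X\to AX$ and $\|A_\lambda X\|\le\|AX\|$, we obtain (4.6). ∎

### 4.3. Proof of Theorem 2.4

**Step 1: a regularized problem.** For $\ell\in(0,1]$ replace $b(v,v,\cdot)$ by $b(v_\ell,v,\cdot)$. We have $\|v_\ell\|_\infty\le c_\ell\|v\|$. The new drift is hemicontinuous and coercive, and it is locally monotone with constant $c_\ell\|v\|_V$. Its $V^*$-norm is at most $c_\ell(1+\|v\|_V^{p-1}+\|v\|^2)$. For such drifts and Lipschitz noise, [LR, Theorem 1.1] provides a unique variational solution $u^\ell$.

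In Steps 1 and 2 we write $u=u^\ell$ and $Y=Y(u)$. All bounds are uniform in $\ell$. Itô's formula for $\|u\|^2$, BDG and Gronwall's lemma give

$$
\sup_t\|u\|^2+\int_0^TY\,\mathrm dt\preceq1. \tag{4.9}
$$

Next we show that, if $0\le\gamma\le1$ and $2\nu<2p-2-p\gamma$, then

$$
\mathbb E\exp\Big(\lambda\int_0^TY^\gamma\,\mathrm dt\Big)\le c_\lambda\qquad\text{for all }\lambda>0. \tag{4.10}
$$

Choose $\alpha\in(0,2]$ with $p\gamma+2-p\le\alpha<p-2\nu$, and put $\mathsf n=(1+\|u\|^2)^{1/2}$. Since $\langle Au,u\rangle\ge Y-1$, Itô's formula gives

$$
\mathrm d\mathsf n^\alpha\le\big(-\alpha\mathsf n^{\alpha-2}Y+c\mathsf n^{\alpha-2+2\nu}\big)\mathrm dt+\mathrm dN,\qquad\mathrm d\langle N\rangle\le c\mathsf n^{2\alpha-2+2\nu}\mathrm dt .
$$

We have $Y\ge c\mathsf n^p$ and $\alpha+2\nu<p$. So both $\mathsf n^{\alpha-2+2\nu}$ and $\mathsf n^{2\alpha-2+2\nu}$ are at most $\varepsilon\mathsf n^{\alpha-2}Y+c_\varepsilon$. It follows that

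$$
\frac{\lambda\alpha}2\int_0^T\mathsf n^{\alpha-2}Y\,\mathrm dt\le c_\lambda+\lambda N_T-\frac{\lambda^2}2\langle N\rangle_T .
$$

The exponential supermartingale inequality now gives (4.10), because $\mathsf n^{\alpha-2}Y\ge cY^{(p+\alpha-2)/p}\ge cY^\gamma$.

**Step 2: the energy.** By (4.9), Lemma 4.3 applies with $g=-P_H(u_\ell\cdot\nabla)u$. Using (4.3) and (2.4) we obtain

$$
\mathrm dY+\tfrac14\|Au\|^2\mathrm dt\le cY^{1+\beta_0}\mathrm dt+\mathrm d\mathcal N,\qquad\mathrm d\mathcal N=(Au,\Phi(u)\,\mathrm dW). \tag{4.11}
$$

Moreover,

$$
\mathrm d\langle\mathcal N\rangle\le\|S(\mathcal Gu)\|_{p'}^2[\Phi(u)]^2\,\mathrm dt\le cY^2\,\mathrm dt .
$$

The process $Y$ is lower semicontinuous in time, and (4.11) holds between any two times. Hence $Y$ is a càdlàg semimartingale that differs from a continuous one by a nondecreasing process. For increasing concave functions of $Y$, Itô's formula therefore preserves the inequality. The logarithm gives the key estimate

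$$
\log Y(t)+\frac14\int_0^t\frac{\|Au\|^2}Y\,\mathrm ds\le c+c\int_0^tY^{\beta_0}\,\mathrm ds+N'_t,\qquad\langle N'\rangle_T\le c, \tag{4.12}
$$

with a continuous martingale $N'$.

If $p=11/5$, then $\beta_0=1$ and $\nu<1/10$. So (4.12) and (4.10) with $\gamma=1$ give $\sup_tY\preceq1$.

If $p>11/5$, then $\beta_0<1$, and $\Theta=Y^{1-\beta_0}$ satisfies

$$
\Theta(t)\le c+c\int_0^tY\,\mathrm ds+N''_t,\qquad\mathrm d\langle N''\rangle\le c\Theta^2\,\mathrm dt .
$$

After localization, BDG, Gronwall's lemma and (4.9) again give $\sup_tY\preceq1$.

In both cases (4.11) yields $\int_0^T\|Au\|^2\,\mathrm dt\preceq1$. By (4.3) and (4.4), the bound (2.7) holds for $u^\ell$. In particular $\int_0^TK(u^\ell)\,\mathrm dt\preceq1$.

**Step 3: existence and uniqueness.** Let $v=u^{\ell'}$, or let $v$ be any weak solution of (1.1), in which case we put $\ell'=0$. Set $w=u^\ell-v$. The difference of the convective terms, tested with $w$, equals $b(z,u^\ell,w)$, where

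$$
z=(u^\ell)_\ell-v_{\ell'},\qquad\|z\|\le\|w\|+c(\ell+\ell')\|u^\ell\|_V .
$$

Let $\rho(t)=\exp\big(-c\int_0^t(1+K(u^\ell))\,\mathrm ds\big)$ with $c$ large. Lemma 2.2(a) and Itô's formula give, for every stopping time $\mathfrak t\le T$,

$$
\mathbb E\Big[\rho(\mathfrak t)\|w(\mathfrak t)\|^2+\int_0^{\mathfrak t}\rho\,D(u^\ell,v)\,\mathrm dt\Big]\le c(\ell+\ell')^2\,\mathbb E\sup_tY(u^\ell).
$$

The variable $1/\rho(T)$ is bounded in probability, uniformly in $\ell$. Hence $(u^\ell)$ is Cauchy in probability in $C([0,T];H)\cap L^p(0,T;V)$. This convergence is strong enough to pass to the limit in every term, so the limit $u$ is a weak solution. The case $\ell'=0$ shows that every weak solution equals $u$.

The bounds on $\sup_tY$ and $\int_0^T\|Au\|^2\,\mathrm dt$ pass to $u$ by lower semicontinuity. Corollary 4.2 then gives (2.7). Lemma 4.3 now applies to $u$, and so (4.10)–(4.12) hold for $u$ as well.

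**Step 4: time and space regularity.** For a.e. $t\in I_m$, (2.1) and (4.6) give

$$
\begin{aligned}
cD(u(t),u(t_m))&\le J(u(t_m))-J(u(t))-(Au(t),u(t_m)-u(t))\\
&\le\int_t^{t_m}\big((Au(s)-Au(t),f(s))+cY(u(s))\big)\mathrm ds\\
&\qquad+\mathcal N(t_m)-\mathcal N(t)-(Au(t),Z(t_m)-Z(t)).
\end{aligned}
$$

Integrate over $I_m$ and sum over $m$. The Lebesgue integrals contribute at most $c\tau\Lambda_0$. By the product rule, the remaining terms add up to

$$
\sum_m\int_{I_m}\Big(\int_{t_{m-1}}^s(Au(s)-Au(t))\,\mathrm dt,\ \Phi(u(s))\,\mathrm dW(s)\Big).
$$

The integrand is adapted. The quadratic variation is at most

$$
c\tau^2\sup_t\|\Phi(u)\|_{HS}^2\int_0^T\|Au\|^2\,\mathrm dt .
$$

BDG proves the first bound in (2.8).

In the no-slip case, the second bound follows from Lemma 4.1(a) and (2.7). On the torus we apply Itô's formula to $\|w\|^2$ with $w=\delta_yu$. The viscous term controls $\|\delta_yF(\mathcal Gu)\|^2$. The other terms satisfy

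$$
|b(w,u,w)|\le|y|^2\|\nabla u\|_3^3,\qquad\|w\|+\|\delta_y\Phi(u)\|_{HS}\le c|y|\,Y^{1/p}.
$$

So BDG and (2.7) give the bound with $\sigma=2$.

**Step 5: exponential moments.** Assume (2.6). Then $\beta_0\le\beta\le1$. Combining (4.5) with (4.12), we get

$$
\int_0^TK(u)\,\mathrm dt\le c+c\int_0^TY^\beta\,\mathrm dt+c|N'_T| .
$$

The integral on the right has all exponential moments, by (4.10) with $\gamma=\beta$. So does $|N'_T|$, because $\langle N'\rangle_T\le c$. This completes the proof. ∎
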